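\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\textbf{Integrability of multi-component massless short pulse equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N$-component analog, with arbitrary coefficients, of the generalized short pulse equation of Sakovich [arXiv:1612.03105]. We prove that such a system has a regular higher symmetry if and only if a hodograph transformation turns it into a linear Klein--Gordon system. When the characteristic speed is a nondegenerate quadratic form, the integrable systems make up five infinite series and two exceptional types, with 10 and 16 components. For $N=1$, we prove that higher symmetries of any kind exist only in the two known cases.
\end{abstract}

\section{Introduction}

The subject of this paper is the system of nonlinear wave equations
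\begin{equation}
u_{xt} = \left( F(u) u_x \right)_x - G(u_x) u , \qquad F(u) = u^\top C u , \label{sys}
\end{equation}
where $u \in V = \mathbb{C}^N$, $C$ is a constant symmetric matrix, and the entries of the $N \times N$ matrix $G(q)$ are quadratic forms in $q$. Every system $u_{xt} = F(u) u_{xx} + B(u,u_x)$ with $B$ linear in $u$ and quadratic in $u_x$ can be written in this way. We show that \eqref{sys} is integrable, in the sense of higher symmetries made precise in Section~\ref{s3}, if and only if
\begin{equation}
G \bigl( q , G(q) u \bigr) = ( u^\top C q ) \, G(q) \qquad \text{for all } u , q , \label{id}
\end{equation}
where $G(q,v)$ is the symmetric bilinear map with $G(q,q) = G(q)$. In this case the system is linearizable.

For $\det C \ne 0$, we find all solutions of \eqref{id}. Up to a complex linear change of $u$, the integrable systems are
\begin{equation}
u_{xt} = \left( F(u) u_x \right)_x - \Gamma(u_x) \theta , \qquad \theta = C u , \label{can}
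\end{equation}
where $C$ is any invertible symmetric matrix and $\Gamma$ is taken from the following list. We write $\theta(q) = \sum_i \theta_i q^i$, the sum being over the $N$ independent components.
\begin{itemize}
\item[I.] $\Gamma = 0$.
\item[II.] $\Gamma(q) \theta = \theta(q) q$.
\item[III.] $\Gamma(q) \theta = 2 \theta(q'') q' + 2 \theta(q') q''$, where $q = q' + q''$ according to a fixed splitting $V = V' \oplus V''$ into nonzero subspaces.
\item[IV.] $\Gamma(q) \theta = ( q^\top q ) \theta$, with $N \ge 3$.
\item[V.] $\Gamma(q) \theta = 2 \theta(q) q - 2 q \theta^\top q$, where $q$ and $\theta$ are $2 \times n$ matrices, $n \ge 3$.
\item[VI.] The same formula, where $q$ and $\theta$ are skew-symmetric $5 \times 5$ matrices, so that $N = 10$.
\item[VII.] $\Gamma(q) \theta = \frac{1}{2} ( q^\top q ) \theta + \frac{1}{2} \sum_{i=1}^9 ( q^\top E_i q ) E_i \theta$, where $N = 16$ and the $E_i$ are real symmetric matrices with $E_i E_j + E_j E_i = 2 \delta_{ij} I$.
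\end{itemize}

The motivation comes from the case $N=1$. With $F = a u^2$ and $G = (2a-b) q^2$, the system \eqref{sys} becomes
\begin{equation}
u_{xt} = a u^2 u_{xx} + b u u_x^2 , \label{sc}
\end{equation}
which is the generalized short pulse equation of \cite{S1} without its ``mass'' term $u$. Sakovich \cite{S2} linearized \eqref{sc} for $b = 2a$ and $b = a$; these are the types I and II above. He conjectured that there are no other integrable cases. His evidence was a transformation to Klein--Gordon equations, combined with the classification of Zhiber and Shabat \cite{ZS}, and the Painlev\'e test for $b=0$. He also suggested that his two equations could be of use in classifying vector equations.

The short pulse equation itself \cite{BRT,SW,SS} and its scalar polynomial generalizations, classified by Hone, Novikov and Wang \cite{HNW}, all contain the mass term. So do the multi-component versions constructed by Dimakis and M\"uller-Hoissen \cite{DM}, Matsuno \cite{M1,M2}, Feng \cite{F} and Popowicz \cite{P}. When that term is dropped, the system of \cite{M1} becomes type I, Feng's system becomes type III with $N=2$, and the system of \cite{M2}, with nondegenerate coupling and $N \ge 3$, becomes type IV with $C=I$. We know of no earlier classification of the systems \eqref{sys} with $N>1$, and the types V--VII appear to be new.

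Section~\ref{s2} shows that \eqref{id} is exactly the condition under which a hodograph transformation linearizes \eqref{sys}. Section~\ref{s3} shows that it is also the condition for higher symmetries to exist, and proves the conjecture of \cite{S2} for symmetries of any order and direction. In Section~\ref{s4}, the identity \eqref{id} is solved by means of Jordan pairs. Section~\ref{s5} sums up and states what remains open.

\section{Transformation} \label{s2}

From now on, $q = u_x$, $\langle u , v \rangle = u^\top C v$, and $G$ with no argument means $G(q)$. Let $D_x$ and $D_t$ be the total derivatives by virtue of \eqref{sys}, and put
\begin{equation}
T = D_t - F D_x , \qquad \sigma = D_x F = 2 \langle u , q \rangle , \qquad w_j = T^j u .
\end{equation}
Then
\begin{equation}
(T - \sigma) D_x = D_x T , \qquad D_x w_1 = - G u , \qquad T q = \sigma q - G u , \label{basic}
\end{equation}
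where each of the last two relations is equivalent to \eqref{sys}. Since $TG = 2 G(q,Tq)$, we have
\begin{equation}
(T - \sigma) G = K_u , \qquad K_u = 2 \langle u , q \rangle G - 2 G(q,Gu) . \label{K}
\end{equation}
The matrix $K_u$ is linear in $u$ and cubic in $q$, and \eqref{id} says that it vanishes identically.

As in \cite{S2,M1}, we label the characteristics by a new variable $y$:
\begin{equation}
x = x(y,t) , \qquad u(x,t) = p(y,t) , \qquad x_t = - F(p) . \label{hod}
\end{equation}
The $t$-derivative at fixed $y$ is then $T$, and $x_{yt} = - \sigma x_y$. Therefore \eqref{basic} and \eqref{K} give
\begin{equation}
p_{yt} = - H p , \qquad H = x_y G(u_x) , \qquad H_t = x_y K_u . \label{H}
\end{equation}
The values of $u$ and $u_x$ at a point are arbitrary. Hence $H$ is independent of $t$ for all solutions if and only if \eqref{id} holds. In that case, choosing $y = x$ at $t = 0$, we get
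\begin{equation}
p_{yt} = - G \bigl( f'(y) \bigr) p , \qquad p(y,0) = f(y) , \qquad x = y - \int_0^t F(p) \, dt , \label{lin}
\end{equation}
where $f(x) = u(x,0)$.

Conversely, suppose that \eqref{id} holds and that $p$ and $x$ satisfy \eqref{lin} for some $f$. For each $y$, define $q$ and $J$ by the ordinary differential equations
\begin{equation}
q_t = 2 \langle p , q \rangle q - G(q) p , \qquad J_t = - 2 \langle p , q \rangle J , \label{ode}
\end{equation}
with $q = f'(y)$ and $J = 1$ at $t=0$. By \eqref{id}, $J G(q)$ does not depend on $t$. So $(Jq)_t = - G(f') p = p_{yt}$, and $Jq = p_y$. Then $J_t = - 2 \langle p , p_y \rangle = x_{yt}$, and $J = x_y$. Thus $q = u_x$ as long as $x_y \ne 0$, and the first equation of \eqref{ode} is \eqref{sys}. This proves the following.

\emph{The transformation \eqref{hod} brings \eqref{sys} to a linear Klein--Gordon system $p_{yt} = - H(y) p$, with $H$ as in \eqref{H}, if and only if \eqref{id} holds. The formulas \eqref{lin} then give all local solutions of \eqref{sys}, including those for which $u_x$ has zeros.} The general solution depends on two arbitrary vector functions, $f(y)$ and the value of $p$ on a line $y = \mathrm{constant}$.

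For example, let $G(q) = ( q^\top q ) C$. This is type IV, and it satisfies \eqref{id} for $N = 1, 2$ as well. Here $H$ is a scalar multiple of $C$. Where the multiple is nonzero, a change $y \mapsto Y(y)$ makes it equal to $1$, and we get
\begin{equation}
p_{yt} = - C p , \qquad x_y = p_y^\top p_y , \qquad x_t = - p^\top C p .
\end{equation}
For $N=2$ and $C=I$, take real $p$ with $p^1 + i p^2 = \sum_j c_j \exp i ( k_j y + t / k_j )$, where the sum is finite and the $k_j$ are real and nonzero. If $|c_1 k_1| > \sum_{j>1} |c_j k_j|$, then $x_y$ is bounded away from zero. We obtain multi-phase solutions which are smooth and bounded for all $x$ and $t$.

We shall need one consequence of \eqref{id}. Differentiate it with respect to $q$ in the direction $Gv$, and use $G(q,Gv) = \langle v , q \rangle G$. Two terms cancel, leaving
\begin{equation}
G(Gv,Gu) = \langle u , Gv \rangle G . \label{id2}
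\end{equation}
The left-hand side is symmetric in $u$ and $v$. Therefore
\begin{equation}
\langle u , Gv \rangle = \langle Gu , v \rangle . \label{sa}
\end{equation}

\section{Integrability} \label{s3}

We use the coordinates $x$, $t$, $u_j = D_x^j u$ ($j \ge 1$) and $w_j$ ($j \ge 0$), so that $u_1 = q$ and $w_0 = u$. They differ from the usual ones by a triangular change. A symmetry of \eqref{sys} is a vector function $\varphi$ of finitely many coordinates, analytic on a polydisc, which satisfies the linearized equation
\begin{equation}
D_x \bigl( T \varphi - 2 \langle u , \varphi \rangle q \bigr) + G \varphi + 2 G(q , D_x \varphi) u = 0 . \label{det}
\end{equation}
The largest $m$ such that $\varphi$ depends on $w_m$ is the $t$-order of $\varphi$, and $A = \partial \varphi / \partial w_m$ is its leading matrix. For systems, it is customary to require the leading matrix to be invertible \cite{MSY}. We call $\varphi$ \emph{regular} if $\det A \ne 0$ at some point with $w_1 = w_2 = \dots = 0$. For instance, a symmetry polynomial in the $w_j$, with a constant invertible leading matrix, is regular.

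We call \eqref{sys} \emph{integrable} if it has a regular symmetry of $t$-order $m \ge 2$. Only one symmetry is required, and only in one of the two characteristic directions.

By \eqref{basic}, $T u_j$ is a polynomial in $u, u_1, \dots, u_j$ of degree at most one in $u$, and
\begin{equation}
D_x w_j = g_j = - (T - \sigma)^{j-1} (Gu) , \qquad j \ge 1 .
\end{equation}
The following properties are obtained by induction on $j$. The function $g_j$ is a polynomial in $q, w_0, \dots, w_{j-1}$, and its part of lowest degree in $q$ is $- G w_{j-1}$. At $w_1 = w_2 = \dots = 0$, it is homogeneous of degree $j$ in $u$ and of degree $j+1$ in $q$. Also,
\begin{equation}
\frac{\partial g_j}{\partial w_{j-1}} = - G \quad (j \ge 1) , \qquad \frac{\partial g_j}{\partial w_{j-2}} = - (j-1) K_u - K' \quad (j \ge 2) , \label{g}
\end{equation}
where the matrix $K'$ is defined by $K' v = K_v u$.

Suppose first that \eqref{id} holds, so that $D_x w_{j+1} = - G w_j$ for all $j \ge 0$. For odd $m$, put
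\begin{equation}
\varphi = w_m + \Phi q , \qquad \Phi = \sum_{j=0}^{m-1} (-1)^j \langle w_j , w_{m-1-j} \rangle . \label{hier}
\end{equation}
The sum $T \Phi$ telescopes to $2 \langle u , w_m \rangle$. In $D_x \Phi$, the terms containing $G$ cancel in pairs by \eqref{sa}, so $D_x \Phi = 2 \langle q , w_{m-1} \rangle$. It follows that
\begin{gather*}
T \varphi - 2 \langle u , \varphi \rangle q = w_{m+1} - \Phi G u , \\
G(q , D_x \varphi) = \tfrac{1}{2} ( D_x \Phi ) G + \Phi G(q,u_2) ,
\end{gather*}
where \eqref{id} was used in the second line. Substitution shows that \eqref{det} is satisfied. Thus \eqref{hier} is an infinite hierarchy of regular symmetries, starting with $u_t$ for $m=1$.

In the same case, we have the conservation laws
\begin{equation}
D_t \langle G w_j , w_j \rangle = D_x \bigl( F \langle G w_j , w_j \rangle - \langle w_{j+1} , w_{j+1} \rangle \bigr) , \qquad j \ge 0 . \label{cl}
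\end{equation}
For $C \ne 0$, no nonzero combination of them is trivial. Otherwise $\sum c_j \langle w_{j+1} , w_{j+1} \rangle$ would have the form $Tf$, whereas $Tf$ is of first degree in the highest $w_j$, $j \ge 1$, that it contains.

Now let $F$ and $G$ be arbitrary, and let $\varphi$ be a symmetry of $t$-order $m \ge 2$. Following the method of \cite{ZS}, we examine its three leading coefficients. With $\psi = D_x \varphi$, the equation \eqref{det} reads
\begin{equation}
T \psi = P \varphi + M \psi , \qquad P = D_x \Lambda - G , \qquad M = \sigma + \Lambda - \Xi , \label{det2}
\end{equation}
where $\Lambda = 2 q u^\top C$ and $\Xi v = 2 G(q,v) u$. Put $s_j = \partial \varphi / \partial w_j$ and $\psi_j = \partial \psi / \partial w_j$. By \eqref{g},
\begin{gather*}
\psi_m = D_x A , \qquad \psi_{m-1} = D_x s_{m-1} - A G , \\
\psi_{m-2} = D_x s_{m-2} - s_{m-1} G - A \bigl( (m-1) K_u + K' \bigr) .
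\end{gather*}
Differentiation of \eqref{det2} with respect to $w_j$, $j \ge 1$, gives
\begin{equation}
\psi_{j-1} = P s_j + (M - T) \psi_j . \label{rec}
\end{equation}
For $j = m+1$ and $j = m$, we get $\psi_m = 0$ and $\psi_{m-1} = PA$, that is,
\begin{equation}
D_x A = 0 , \qquad D_x S = [A,G] , \qquad \text{where } S = s_{m-1} - \Lambda A . \label{c12}
\end{equation}
Note that $D_x TA = 0$ too. To deal with $j = m-1$, we use the relations
\begin{gather*}
(T - \sigma) P = D_x T \Lambda - K_u , \qquad \Lambda^2 - T \Lambda = 2 ( G u u^\top - q w_1^\top ) C , \\
G \Lambda + \Xi D_x \Lambda - \Xi G = 2 D_x ( G u u^\top C ) + K' ,
\end{gather*}
which follow directly from \eqref{basic} and \eqref{K}. Together they give
\[
P \Lambda + M P - T P = K_u - K' - \Lambda G - 2 D_x ( q w_1^\top C ) .
\]
With the help of this and \eqref{c12}, the equation \eqref{rec} for $j = m-1$ becomes
\begin{equation}
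D_x \tilde S = [S,G] + G \, TA + (m-1) A K_u + K_u A + [A,K'] , \label{c3}
\end{equation}
where $\tilde S = s_{m-2} - \Lambda ( S - TA ) + 2 q w_1^\top C A$.

If $D_x f$ does not depend on $u_2, u_3, \dots$, then $f$ does not depend on $u_1, u_2, \dots$. In that case
\[
D_x f = f_x + f_u q + \sum_{j \ge 1} f_{w_j} g_j
\]
is a polynomial in $q$. If this polynomial has no terms of degree $0$ or $1$, then $f_x = f_u = 0$. We apply this to the entries of $A$, $S$ and $\tilde S$ in turn, and find that they depend on $t, w_1, w_2, \dots$ only.

Let $\varphi$ be regular, and fix a point with $w_1 = w_2 = \dots = 0$ and $\det A \ne 0$. There, the part of $D_x S$ quadratic in $q$ is linear in $u$, while $[A,G]$ does not contain $u$. The part of $D_x \tilde S$ cubic in $q$ is quadratic in $u$, while the cubic part of the right-hand side of \eqref{c3} is linear in $u$. Hence all these expressions vanish. The matrix $A$ commutes with every $G(q)$, and thus with every $K_u$, and
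\begin{equation}
m A K_u v + A K_v u - K_{Av} u = 0 \qquad \text{for all } u , v , q . \label{alg}
\end{equation}
Replace $u$ by $Au$ in \eqref{alg}, and subtract \eqref{alg} multiplied by $A$. This gives $m A ( K_{Au} - A K_u ) = 0$, so $K_{Au} = A K_u$. The last two terms of \eqref{alg} then cancel, and $K_u = 0$, which is \eqref{id}.

The restriction to points with $w_1 = w_2 = \dots = 0$ can usually be dropped. Suppose that no nonzero constant row $\lambda$ satisfies $\lambda G(q) = 0$ for all $q$. Let $f(t,w_1,w_2,\dots)$ be such that the quadratic part $- \sum_{j \ge 1} f_{w_j} G w_{j-1}$ of $D_x f$ depends on $t$ and $q$ only. Differentiating this part with respect to $w_0, w_1, \dots$ successively, we get $f_{w_1} = 0$, $f_{w_2} = 0$, and so on. Hence $A$, $S$ and $\tilde S$ are functions of $t$ alone. Their $x$-derivatives vanish, so \eqref{c12} and \eqref{c3} again give $[A,G] = 0$ and \eqref{alg}. We have arrived at the following criterion.

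\emph{For any $N$, $F$ and $G$, the system \eqref{sys} is integrable if and only if \eqref{id} holds. It then has the symmetries \eqref{hier} of all odd orders. If the matrices $G(q)$ have no common left null vector, then any symmetry of $t$-order $m \ge 2$ with $\det A \not\equiv 0$, regular or not, implies \eqref{id}.}

For the scalar equation \eqref{sc}, the identity \eqref{id} reads $(2a-b)(a-b) = 0$. Suppose that it fails. Then $G \ne 0$, so every symmetry has $t$-order at most one. Let us exclude higher $x$-derivatives as well.

The equations \eqref{c12} are valid for $m=1$, with $A$ possibly zero, and give $A = A(t)$ and $S = S(t)$. Hence
\[
\varphi = A(t) u_t + S(t) u + \chi (x,t,u_1,\dots,u_n) .
\]
Now let $\psi$ denote $D_x \chi$, and put $c = A' - 2S$. The equation \eqref{det2} becomes
\begin{equation}
T \psi = 2 b u q \psi + ( 2 a u u_2 + b q^2 ) \chi - c ( a u^2 u_2 + b u q^2 ) - S' q . \label{sdet}
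\end{equation}
On functions of $x, t, u_1, u_2, \dots$, we have $T = \partial_t - a u^2 \partial_x + L_0 + u L_1$, where $L_0$ and $L_1$ are vector fields in $u_1, u_2, \dots$. So \eqref{sdet} splits in powers of $u$. We assume that $\chi$ depends on $u_n$ with $n \ge 2$, and derive a contradiction.

If $b \ne 0$, we scale $b$ to $1$ and use the variables of \cite{S2}. Put $\kappa = 2a$ and $k = \kappa - 1$, so that $k \ne 0, 1$, and
\[
r = 1/q , \qquad Y = r^\kappa D_x , \qquad r_j = Y^j r , \qquad R = - r^2 \psi .
\]
Then $[T,Y] = 0$, $Tr = -u$, and $T r_j = - Y^{j-1} ( r^k )$ for $j \ge 1$. In particular, $L_1 = - \partial_r$. The definition of $R$ and the equation \eqref{sdet} take the form
\begin{equation}
Y \chi = - r^{k-1} R , \qquad T R = - h \chi + c ( u - a u^2 r^{-\kappa} r_1 ) + S' r , \label{R}
\end{equation}
where $h = 1 - \kappa u r^{-\kappa} r_1$. The terms linear in $u$ give
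\begin{equation}
\partial_r R = - \kappa r^{-\kappa} r_1 \chi - c . \label{Ru}
\end{equation}
Let the subscript $(j)$ denote $\partial / \partial r_j$. For $j \ge 1$,
\begin{gather*}
(Yf)_{(j)} = Y f_{(j)} + f_{(j-1)} , \\
(Tf)_{(j)} = T f_{(j)} - \sum_{i>j} \binom{i-1}{j} Y^{i-1-j} ( k r^{k-1} ) f_{(i)} .
\end{gather*}

We need the following fact. If $f(x,t,r,r_1,\dots)$ satisfies
\begin{equation}
T f = \lambda(x) r^{k-1} + \mu(x) r^{k-2} r_1 , \label{lem}
\end{equation}
then $\lambda = \mu = 0$, $f = f(x)$ and $\kappa f_x = 0$. Indeed, the powers of $u$ give $\kappa f_x = f_r = 0$. We can then split \eqref{lem} in powers of $r$, and $f_t$ contributes neither to $r^k$ nor to $r^{k-1}$. These two powers give $f_{(1)} = 0$ and $k \sum_{j \ge 2} r_{j-1} f_{(j)} = - \lambda$. Differentiation with respect to $r_1, r_2, \dots$ in turn shows that all $f_{(j)}$ vanish. So $\lambda = 0$, and what remains is $f_t = \mu r^{k-2} r_1$, which forces $\mu = f_t = 0$.

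Differentiating \eqref{R} with respect to $r_n$, we find that $R_{(n)} = \alpha(x) \ne 0$, $\kappa \alpha_x = 0$ and $\chi_{(n-1)} = - \alpha r^{k-1}$. If $n=2$, the coefficient of $r_1^2$ in $R$ is $(k-1) \alpha / r$. The terms with $r_1^2$ in \eqref{Ru} then give $2 k \alpha = 0$, a contradiction.

If $n \ge 3$, differentiation of \eqref{R} with respect to $r_{n-1}$ gives $T ( R_{(n-1)} + \kappa \alpha r_1 / r ) = 0$. So
\[
R_{(n-1)} = \beta - \kappa \alpha r_1 / r , \qquad \chi_{(n-2)} = 2 k \alpha r^{k-2} r_1 + ( \alpha_x - \beta ) r^{k-1} ,
\]
where $\beta = \beta(x)$ and $\kappa \beta_x = 0$. If $n=3$, the coefficient of $r_1^3$ in $R$ is $- k (k-2) \alpha / r^2$. The terms with $r_1^3$ in \eqref{Ru} give $3 k (k-1) \alpha = 0$, again a contradiction. If $n \ge 4$, differentiation of the second equation of \eqref{R} with respect to $r_{n-2}$ gives
\[
T \left( R_{(n-2)} - k \kappa \alpha \frac{r_1^2}{r^2} + \kappa \beta \frac{r_1}{r} \right) = n k (k-1) \alpha r^{k-2} r_1 - \alpha_x r^{k-1} .
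\]
This has the form \eqref{lem} with $\mu \ne 0$, which is impossible.

If $b=0$, we scale $a$ to $1$. The terms with $u^2$ and $u$ in \eqref{sdet} give $D_x ( \chi_x - c q ) = 0$ and $L_1 \psi = 2 u_2 \chi$. Here $L_1 q = 0$, so $L_1 \chi_x = 0$. Also $L_1 u_2 = 2 q u_2$ and, by \eqref{basic}, $[ L_1 , D_x - \partial_x ] = 2 q ( D_x - \partial_x )$. This time we put
\[
Y = u_2^{-1} ( D_x - \partial_x ) , \qquad \Theta = L_1 + 2q .
\]
Then $[L_1,Y] = 0$ and $Y \Theta = \Theta Y + 2$, and the equation $L_1 \psi = 2 u_2 \chi$ becomes $\Theta Y \chi = 2 \chi$. By induction,
\[
Y \Theta^{j+1} \chi = ( 2j + 4 ) \Theta^j \chi , \qquad j \ge 0 .
\]
The operator $Y$ raises by one the $x$-order of any function of order at least two, and it preserves the functions of $x, t, q$. Hence the orders of $\Theta^j \chi$ decrease until some $\Theta^j \chi$ is a function of $x, t, q$. But $\chi$ is a constant multiple of $Y^j \Theta^j \chi$, so it is such a function too, contrary to $n \ge 2$.

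Consequently, \emph{unless $b = 2a$ or $b = a$, every symmetry of \eqref{sc} has the form $A(t) u_t + S(t) u + \chi(x,t,u_x)$. The equation \eqref{sc} therefore has higher symmetries in these two cases only.}

\section{Classification} \label{s4}

Let $\det C \ne 0$, and write $G(q) = \Gamma(q) C$. We regard $\theta = Cu$ as an element of $V^*$, and $\Gamma(q)$ as a map $V^* \to V$. The identity \eqref{id} becomes
\begin{equation}
\Gamma \bigl( q , \Gamma(q) \theta \bigr) = \theta(q) \Gamma(q) . \label{idG}
\end{equation}
It no longer contains $C$, and it is covariant under $GL(V)$. By \eqref{sa}, $\Gamma(q)$ is symmetric. Note also that \eqref{idG} excludes the relation
\begin{equation}
\Gamma(q) \theta = 2 \theta(q) q \quad \text{for all } \theta , \qquad \text{with a fixed } q \ne 0 , \label{bad}
\end{equation}
since it would make the left-hand side of \eqref{idG} twice the right-hand side.

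Take any $q$ with $\Gamma(q) \ne 0$. Let $W_q$ be the image of $\Gamma(q)$, and write $\bar\theta = \Gamma(q) \theta$. The formula $\gamma ( v , \bar\theta ) = \theta(v)$, $v \in W_q$, defines a nondegenerate symmetric bilinear form $\gamma$ on $W_q$. If $\bar\theta = 0$, then $\theta(q) = 0$ by \eqref{idG}. So $q \in W_q$, and \eqref{id2} says that
\begin{equation}
\Gamma(v,v') \theta = \gamma(v,v') \bar\theta \quad \text{for } v , v' \in W_q , \qquad \gamma(q,q) = 1 . \label{W}
\end{equation}

Conversely, let $q$ lie in a subspace $W$ with a nondegenerate symmetric form $\gamma$, and define $\bar\theta \in W$ by $\gamma(v,\bar\theta) = \theta(v)$. If $\Gamma(v) \theta = \gamma(v,v) \bar\theta$ for all $v \in W$, then \eqref{idG} holds at $q$. It suffices to check this on a Zariski dense set of $q$, and we do so for the list of the Introduction. Below, $d$ denotes the maximal rank of $\Gamma(q)$.

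For the types II, III and IV, take $W$ to be $\mathbb{C} q$, $\mathbb{C} q' + \mathbb{C} q''$ and $V$, respectively, so that $d = 1$, $2$ and $N$.

The formulas V and VI are covariant under $GL_2 \times GL_n$ and $GL_5$. So we may assume that $q$ lies in the space $W$ of matrices supported in the upper left $2 \times 2$ or $4 \times 4$ block. On $W$, we have $\theta(v) v - v \theta^\top v = \delta(v) \nabla \delta ( \theta_0 )$, where $\delta$ is the determinant or the Pfaffian and $\theta_0$ is the corresponding block of $\theta$. This is the required relation with $\gamma(v,v) = \delta(v)$, and $d = 4$ or $6$.

For the type VII, we use the identity $\sum_i ( q^\top E_i q )^2 = ( q^\top q )^2$ of the octonionic Hopf map. If $q$ is a real unit vector, then $E = \sum_i ( q^\top E_i q ) E_i$ is a traceless symmetric involution with $q^\top E q = 1$. Its fixed subspace $W$ has dimension $8$ and contains $q$. For a real unit $v \in W$, the Cauchy--Schwarz inequality gives $v^\top E_i v = q^\top E_i q$. So $\Gamma(v)$ is $v^\top v$ times the orthogonal projector onto $W$, as required, and $d = 8$.

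It remains to prove that there are no other solutions. If $d=0$, we have type I. If $d=1$, then $W_q = \mathbb{C} q$ and \eqref{W} gives type II.

Let $d \ge 2$, and put $Z = \{ z \in V : \Gamma(z) = 0 \}$. By \eqref{W}, $Z_q = Z \cap W_q$ is the null cone of $\gamma$. Hence every $q$ with $\operatorname{rank} \Gamma(q) = d$ is a sum of two points of $Z_q$. In the other direction,
\begin{equation}
z , z' \in Z , \quad q = z + z' , \quad \Gamma(q) \ne 0 \qquad \Longrightarrow \qquad z , z' \in Z_q . \label{entry}
\end{equation}
Indeed, $\Gamma ( \lambda z + z' ) = \lambda \Gamma(q)$, so $\lambda z + z' \in W_q$ for all $\lambda \ne 0$.

If $d=2$, choose irreducible components $X'$ and $X''$ of $Z$, possibly equal, such that $X' + X''$ is dense in $V$. For generic $z' \in X'$ and $z'' \in X''$, the vectors $z'$ and $z''$ form a null basis of $W_{z'+z''}$ with $\gamma(z',z'') = 1/2$. Therefore
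\[
\Gamma(z',z'') \theta = \theta(z'') z' + \theta(z') z'' .
\]
By continuity and bilinearity, this holds on the linear spans $V'$ and $V''$ of $X'$ and $X''$. A nonzero vector of $V' \cap V''$ would satisfy \eqref{bad}, so $V = V' \oplus V''$. Density then forces $X' = V'$ and $X'' = V''$, and we have type III.

Let $d \ge 3$. We use the quadrics $Z_q$ to produce linear automorphisms of $\Gamma$. This idea is borrowed from the theory of Severi varieties and quadratic entry loci \cite{Z,Ch,Ru}. Each cone $Z_q$ with $\dim W_q = d$ is irreducible. So one irreducible component $X$ of $Z$ contains $Z_q$ for a dense set of $q$. In particular, $X + X$ is dense in $V$, and $X$ spans $V$. Define the triple product
\begin{equation}
\{ v , \theta , v' \} = \Delta(v,\theta) v' = 2 \theta(v) v' + 2 \theta(v') v - 2 \Gamma(v,v') \theta . \label{tp}
\end{equation}

Take generic $z , z' \in X$, and put $q = z + z'$. By \eqref{entry}, $z , z' \in Z_q$. Since $z'$ lies on no other component of $Z$, we have $Z_q \subset X$. By \eqref{W}, the vector $\Delta(z,\theta) z'$ lies in $W_q$, and
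\[
\gamma \bigl( z' , \Delta(z,\theta) z' \bigr) = 2 \theta(z') \gamma(z',z) - 2 \gamma(z,z') \theta(z') = 0 .
\]
So this vector is tangent to $Z_q$, and hence to $X$, at $z'$. By continuity and linearity in $z$, the linear vector field $\Delta(v,\theta)$ is tangent to $X$ for all $v \in V$. Thus $g = \exp \varepsilon \Delta(v,\theta)$ preserves $X$.

The map $g$ also preserves $\Gamma$. To see this, take $q$ from the dense set where $Z_q \subset X$ and both $\Gamma(q)$ and $\Gamma(gq)$ have rank $d$. If $z \in Z_q$ and $\gamma(z,q) \ne 0$, then $q = \lambda z + z'$ for some $\lambda \ne 0$ and $z' \in Z_q$. So $gz \in Z_{gq}$ by \eqref{entry}. Hence $g$ maps $W_q$ onto $W_{gq}$ and null cone onto null cone. The two forms $\gamma$ therefore correspond up to a factor, which is $1$ by the normalization in \eqref{W}. This means that $\Gamma(gq) = g \Gamma(q) g^\top$.

Define a second triple product by $\{ \theta , v , \theta' \} = \Delta(v,\theta)^\top \theta'$. It is symmetric in $\theta$ and $\theta'$, because $\Gamma$ is symmetric. We have shown that the pairs of operators $( \Delta , - \Delta^\top )$ are derivations of both products. These are the axioms of a Jordan pair on $(V,V^*)$. As usual, we write
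\[
Q(v) \theta = \tfrac{1}{2} \{ v , \theta , v \} = 2 \theta(v) v - \Gamma(v) \theta , \qquad Q(\theta) v = \tfrac{1}{2} \{ \theta , v , \theta \} .
\]
Jordan pairs were brought into the theory of multi-component integrable systems by Svinolupov \cite{Sv}.

We quote two results from Loos \cite[\S\S 10, 17]{L}. First, a finite-dimensional complex Jordan pair which is nondegenerate, that is, has no nonzero element with $Q = 0$, is a direct sum of simple ideals. Second, the simple pairs are those of rectangular, skew-symmetric and symmetric matrices, those of nondegenerate quadratic forms, and two exceptional pairs with $\dim V = 16$ and $27$. Up to isomorphism, the simple pairs of rank two are the pairs of quadratic forms ($N \ge 3$), of $2 \times n$ matrices ($n \ge 3$), of skew-symmetric $5 \times 5$ matrices, and the exceptional pair with $N = 16$. For generic $q$, the values of $( N , \dim Q(q) V^* )$ for these pairs are
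\begin{equation}
(N,N) , \qquad (2n,4) , \qquad (10,6) , \qquad (16,8) . \label{Nd}
\end{equation}

Our pair is nondegenerate. If $Q(v) = 0$, then $v = 0$ because \eqref{bad} is excluded. If $Q(\theta) = 0$, then $2 \theta(v)^2 = \gamma(v,v) \theta(\bar\theta)$ on each $W_q$. For generic $q$, the form $\gamma$ has rank $d > 1$, so $\theta$ vanishes on $W_q$, and hence $\theta = 0$.

The pair is also simple. For $0 \ne z \in X$, we have $Q(z) V^* = \mathbb{C} z$. If the pair were a direct sum of two nonzero ideals, each such $z$ would therefore lie in one of them. This is impossible, since $X$ is irreducible and spans $V$.

A generic $q$ is a sum of two such elements of rank one. Moreover, $Q(q) \theta = 2 \gamma(q,\bar\theta) q - \bar\theta$, so $Q(q) V^* = W_q$ has dimension $d > 1$. Thus the pair has rank two. Its invariants $(N,d)$ occur in \eqref{Nd}, and they determine it up to isomorphism.

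Finally, the pair determines $\Gamma$. By \eqref{W} and \eqref{tp}, the trace of $\Delta(q,\theta)$ on $Q(q) V^*$ equals $2 d \, \theta(q)$ for generic $q$. So an isomorphism of two such pairs preserves the pairing $\theta(q)$, and with it $\Gamma(q) \theta = 2 \theta(q) q - Q(q) \theta$. The types IV--VII realize all the values \eqref{Nd}, and so they exhaust the case $d \ge 3$. This completes the proof of our main result.

\emph{A system \eqref{sys} with $\det C \ne 0$ is integrable if and only if a complex linear change of $u$ brings it to the form \eqref{can} with $\Gamma$ of one of the types} I--VII\emph{. Each of these systems is linearized by \eqref{lin}.}

\section{Conclusion} \label{s5}

The classification of \cite{S2} has been extended from one equation to systems with any number of components, and its conjectural part has been proved. In the class \eqref{sys}, one regular higher symmetry already implies linearizability. For nondegenerate $F$, the two scalar equations of \cite{S2} are the first members of the series I and II. The types III--VII have no scalar members, and the exceptional types VI and VII occur only for $N = 10$ and $N = 16$. The formula \eqref{hier} confirms the expectation of \cite{S2} that the equation $u_{xt} = \frac{1}{2} u (u^2)_{xx}$ has a hierarchy of symmetries. On the other hand, \eqref{cl} shows that its set of conservation laws is infinite, not finite as suggested there.

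Some questions remain open. For degenerate $F$, the criterion \eqref{id} is valid, but we have not listed its solutions. We have not listed the real forms of I--VII either. For $N>1$, our argument does not cover symmetries with a degenerate leading matrix, or those with higher derivatives in $x$ only. Nor does it cover non-regular symmetries when the matrices $G(q)$ have a common left null vector. Such symmetries might single out further, partially integrable systems.

\end{document}
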